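\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{Notation}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{Class invariants: sections of infinite order}
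\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Srivastav, Taylor, Agboola, Pappas and Gillibert, the torsors obtained by dividing a torsion section of a semi-stable elliptic curve by an integer prime to $6$ have trivial Galois structure. We prove the converse over every normal arithmetic base of characteristic zero on which the $j$-invariant is not constant. More precisely, up to a bounded factor, the $n$-th class invariant of a section vanishes only if the section is divisible by $n$. The proof rests on a theorem about units on ramified covers of modular curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite flat commutative group scheme over a scheme $S$, with Cartier dual $G^D$. The algebra of a $G^D$-torsor is an invertible module over the algebra of $G$. Comparing it with the algebra of the trivial torsor gives Waterhouse's homomorphism \cite{w}
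\[
\pi:H^1(S,G^D)\longrightarrow\pic(G).
\]
The torsors in its kernel are said to have trivial Galois structure. M.~J.~Taylor \cite{t} began the study of $\pi$ on torsors obtained by dividing points of abelian varieties. We ask here how much of the point can be recovered from the Galois structure.

We use the framework of Gillibert \cite{g}. From now on $S$ is an integral normal scheme, of finite type over $\Z$ or over a subfield of $\Qb$, whose generic point $\eta$ has characteristic zero. Let $A$ and $A'$ be semi-stable $S$-group schemes whose generic fibres are dual abelian varieties, at least one of the two having connected fibres. A section $P\in A'(S)$ defines an extension $\LL_P$ of $A$ by $\gm$. For $n\geq1$, the \emph{class-invariant homomorphism} is
\[
\psi_n:A'(S)\longrightarrow\pic(A[n]),\qquad P\longmapsto\LL_P|_{A[n]}.
\]
It vanishes on $nA'(S)$. When $A$ is an abelian scheme, $\psi_n(P)$ is the image under $\pi$ of the torsor $[n]^{-1}(P)$, up to sign conventions \cite{a1}. There is a similar interpretation whenever $A[n]$ is finite \cite[\S3]{g}.

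If $A_\eta$ is an elliptic curve and $n$ is prime to $6$, then $\psi_n$ is known to kill the torsion sections. Our main result goes in the opposite direction.

\begin{thm}\label{main}
Suppose that $A_\eta$ is an elliptic curve whose $j$-invariant is transcendental over $\Q$. Then there is an integer $c\geq1$ such that
\[
c\cdot\ker\psi_n\subseteq nA'(S)\qquad\text{for all }n\geq1.
\]
In particular, $\psi_n$ embeds $A'(S)/nA'(S)$ in $\pic(A[n])$ whenever $n$ is prime to $c$. If $P$ has infinite order, then for all $n$ the order of $\psi_n(P)$ is at least $n/c_P$, with $c_P$ independent of $n$.
\end{thm}

Torsion sections are therefore characterised by Galois structure.

\begin{cor}\label{equiv}
Under the same hypothesis, let $P\in A'(S)$ and let $p\geq5$ be a prime. The following are equivalent:
\begin{enumerate}
\item $P$ has finite order;
\item $\psi_n(P)=0$ for all $n$ prime to $6$;
\item $\psi_{p^r}(P)=0$ for all $r$;
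\item $\psi_n(P)=0$ for infinitely many $n$.
\end{enumerate}
\end{cor}

The implication $(1)\Rightarrow(2)$ goes back to a conjecture of Taylor. It is due to Srivastav and Taylor \cite{st} and to Agboola \cite{a2} for curves with good reduction over rings of integers, to Pappas \cite{p} over an arbitrary base, and to Gillibert \cite{g} in the semi-stable case. The function field case was also treated by Agboola \cite{a4}.

Much less is known about points of infinite order. They are expected in general to have non-trivial class invariants; see \cite{cgj}, which constructs examples for a fixed isogeny. In the presence of complex multiplication, the kernel has been studied by Iwasawa theory and $p$-adic heights \cite{at,a5}, and also over global function fields \cite{a3}. At ordinary primes, a preliminary manuscript of Agboola \cite{a6} deduces the injectivity of $\varprojlim_r\psi_{p^r}$ modulo torsion from the $p$-adic Birch and Swinnerton-Dyer conjecture.

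The difficulty comes from the units of $A[n]$, which may supply Kummer generators for the torsor. It disappears over a complete curve, where units are constant (compare \cite{p}). Agboola and Pappas \cite{ap} avoid it over rings of integers by replacing $\psi_n$ with a finer, metrised invariant. In Theorem \ref{main} the invariants carry no metric, any proper closed subset may be removed from $S$, and the Siegel units provide groups of units of unbounded rank. To our knowledge it is the first unconditional injectivity theorem of this kind for curves without complex multiplication.

The hypothesis on $j$ excludes the spectrum of a ring of integers, and we do not settle that case. We show that, among elliptic curves in characteristic zero, only points defined over number fields remain: a section killed by infinitely many $\psi_n$ is torsion, or else comes from $\Qb$ together with its curve (Corollary \ref{descent}).

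In Section 2 we translate the problem into one about units, and we remove the places of good reduction by means of homotheties. This already gives a result in every dimension for families without degeneration. Section 3, which is the main part of the paper, treats the cusps. A non-isotrivial elliptic curve with level structure is pulled back from a modular curve $X=\Gamma\backslash\HH$, where $\Gamma$ is its monodromy group. We prove that all the units of its prime power torsion covers come from those of $X$, apart from a part of bounded level and a part fixed by homotheties (Theorem \ref{units}). Thus the Manin--Drinfeld theorem (see \cite{kl}) fails in a strong form for ramified covers; for its failure on non-congruence curves, see \cite{mr}. The argument plays the integrality of a $q$-expansion against an archimedean estimate. That principle is familiar from the work of Bost \cite{b} and of Calegari, Dimitrov and Tang \cite{cdt}, although we use none of their results. In Section 4 we deduce Theorem \ref{main}, using Shioda's theorem that all sections over $X$ are torsion, and we give an example.

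\section{Kummer classes and units}

In this section $k\subset\Qb$ is a number field, $V$ is a smooth, geometrically connected, affine curve over $k$, and $A\to V$ is an abelian scheme of any dimension, with dual $A^t$. We put
\[
K=k(V),\qquad F=\Qb K,\qquad F_n=F(A[n]).
\]
Let $Y\supseteq V$ be the set of points of the smooth completion of $V$ at which $A$ has good reduction. We write $V_n$ and $Y_n$ for the normalisations of $V$ and $Y$ in $F_n$; these are curves over $\Qb$. Enlarging $k$, we assume that the points of $Y\setminus V$ are rational and that $V$ has a rational point $v_0$.

\subsection{Kummer's criterion}
Let $P\in A^t(F)=A^t(V_{\Qb})$, and let $x\in A[n]$ be a geometric point. Choose $R$ with $nR=P$, and let
\[
\kappa_n(P,x)\in H^1(F_n,\mu_n)=F_n^\times/(F_n^\times)^n
\]
be the class of $\sigma\mapsto e_n(x,\sigma R-R)$, where $e_n$ is the Weil pairing. The map $\kappa_n$ is bilinear and equivariant under $\Gal(F_n/K)$. We write it additively. The next lemma is well known (compare \cite[\S1.2]{cgj}).

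\begin{lem}\label{kummer}
If the restriction of $\LL_P$ to $A[n]\times_VV_{\Qb}$ is trivial, then each $\kappa_n(P,x)$ is represented by a unit of $V_n$.
\end{lem}

\begin{proof}
Up to sign, $[n]^{-1}(P)$ is the torsor of splittings of the extension $\LL_P|_{A[n]}$ (see \cite[lemme 3.2]{g}). Over $V_n$, the point $x$ defines a character $A^t[n]\to\mu_n$. Pushing the torsor along it gives a class in $H^1(V_n,\mu_n)$ with generic fibre $\kappa_n(P,x)$. Evaluating splittings at $x$ shows that the image of this class in $\pic(V_n)$ is $\pm[x^*\LL_P]=0$. We conclude by the Kummer sequence.
\end{proof}

\subsection{Homotheties}
We use a theorem of Serre (see \cite[th\'eor\`eme 3]{wi}). If $B$ is an abelian variety over $k$, there is an integer $e\geq1$ such that, for every prime $p$, the image of $\Gal(\Qb/k)$ in $\GL(T_pB)$ contains the $e$-th powers of all homotheties. Part (b) below is the usual application of Sah's argument in Kummer theory.

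\begin{prop}\label{homothety}
There is an integer $c_1\geq1$ with the following properties, for every prime power $n$ and every $P\in A^t(K)$.
\begin{enumerate}
\item[(a)] If $\kappa_n(P,x)$ is represented by a unit of $V_n$, then $\kappa_n(c_1P,x)$ is represented by a unit of $Y_n$.
\item[(b)] If $\kappa_n(P,x)=0$ for all $x$, then $c_1P\in nA^t(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma=(Y\setminus V)\cup\{v_0\}$, and apply Serre's theorem to the product $B$ of the fibres $A_v$, $v\in\Sigma$. Put $c_1=(2^e-1)(3^e-1)$. Write $n=p^r$, and set $\lambda=2^e$ if $p$ is odd and $\lambda=3^e$ if $p=2$. Choose $\sigma\in\Gal(\Qb/k)$ acting as $\lambda$ on $T_pB$. By isogeny it also acts as $\lambda$ on $T_pB^t$.

Let $w$ be a place of $F_n$ above some $v\in\Sigma$. It is unramified, so it gives an embedding $F_n\subset\Qb((t))$, where $t\in K$ is a uniformiser at $v$. The action of $\sigma$ on coefficients induces an element $\tilde\sigma\in\Gal(F_n/K)$ which fixes $w$, acts as $\sigma$ on $\Qb$, and acts as $\lambda$ on $A[n]$ and on $A^t[n]$. These actions determine $\tilde\sigma$, which is therefore independent of $w$. So it fixes every place above $\Sigma$.

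If a unit $u$ of $V_n$ represents $\kappa_n(P,x)$, then $\tilde\sigma(u)/u$ is a unit of $Y_n$ which represents $(\lambda-1)\kappa_n(P,x)$. This proves (a).

In case (b), the class of $P$ in $H^1(F,A^t[n])$ dies over $F_n$, so it lies in $H^1(\Gal(F_n/F),A^t[n])$. The element $\tilde\sigma$ centralises $\Gal(F_n/F)$, hence acts on this cohomology group as $\lambda$. It also fixes the class of $P$. Thus $(\lambda-1)P\in nA^t(F)$.
\end{proof}

\begin{cor}\label{complete}
Suppose that $Y$ is complete, and let $P\in A^t(K)$. If $\LL_P$ is trivial on $A[n]\times_VV_{\Qb}$, then $c_1^2P\in nA^t(F)$. If this holds for infinitely many $n$, then a non-zero multiple of $P$ comes from the $F/\Qb$-trace of $A^t$.
\end{cor}

\begin{proof}
It suffices to prove the first assertion for each prime power dividing $n$. It then follows from Lemma \ref{kummer} and Proposition \ref{homothety}, since the units of $Y_n$ are constant. The second follows from the Lang--N\'eron theorem, by which $A^t(F)$ is finitely generated modulo the trace.
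\end{proof}

\section{Units on covers of modular curves}

We keep the preceding notation, and suppose that $A=E$ is an elliptic curve with non-constant $j$-invariant and with $E[3]\subseteq E(K)$. Then $E$ is semi-stable, and $Y$ is the affine curve on which $j$ is finite. The poles of $j$, in $K$ or in an extension of $K$, will be called \emph{cusps}.

\subsection{Statement of the result}\label{setup}
The level structure gives a finite morphism from $Y$ to a component of the fine modular curve $Y(3)$. Let
\[
Y\longrightarrow X\longrightarrow Y(3)
\]
be its factorisation, over $\Qb$, through the largest \'etale subcover. The curve $E$ comes from $X$. Let $d$ be the degree of $Y\to X$. We enlarge $k$ so that this factorisation is defined over $k$, the cusps of $K$ are rational, and at each of them $E$ is the Tate curve over $k((t))$ with parameter a power $t^h$ of a uniformiser.

For any embedding $\Qb\subset\C$, the image of $\pi_1(Y(\C))$ in $\pi_1(X(\C))$ has finite index, so it corresponds to an \'etale subcover of $Y\to X$. Hence
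\begin{equation}\label{onto}
\pi_1(Y(\C))\longrightarrow\pi_1(X(\C))\quad\text{is surjective.}
\end{equation}
In particular, if $X_n$ is the connected \'etale cover of $X_{\Qb}$ cut out by $E[n]$, then $Y_n=Y\times_XX_n$. We write $\Nm$ for the norm from $Y_n$ to $X_n$, and we set
\[
U_n=\{u\in\mathcal{O}(Y_n)^\times:\ \Nm(u)\text{ is constant}\}/\Qb^\times.
\]
This is a free abelian group of finite rank.

Put $K_n=K(E[n])$. Its completion at a cusp is $k(\mu_n)((t^{1/n'}))$, with $n'=n/\gcd(n,h)$. So its field of constants is $k(\mu_n)$, and all its cusps are rational over that field. It follows that $K_n$ and $F_n$ have the same cusps, and that every unit of $Y_n$ is a constant multiple of an element of $K_n$. Thus $\Gal(F_n/K)$ acts on $U_n$ through $\Gal(K_n/K)$. For a prime $p$, let $G_p\subseteq\GL_2(\Z_p)$ be the Galois group of $K(E[p^\infty])/K$.

\begin{thm}\label{units}
There are integers $e,N_1\geq1$ such that the following holds for every prime $p$. If $\lambda\in\Z_p^\times$ is an $e$-th power, and if $g\in\GL_2(\Z_p)$ is congruent to $1$ modulo $N_1$, then $\lambda$ and $g$ belong to $G_p$, and
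\[
(\lambda-1)(g-1)\,U_{p^r}=0\qquad\text{for all }r.
\]
\end{thm}

Here $(\lambda-1)(g-1)$ is taken in the group ring of $G_p$. The proof occupies the rest of this section.

\subsection{Decomposition groups}
At a cusp $\cc$ of $K(E[p^\infty])$, the Tate uniformisation gives an exact sequence
\[
0\longrightarrow\Z_p(1)\longrightarrow T_pE\xrightarrow{\ \xi_\cc\ }\Z_p\longrightarrow0.
\]
By a \emph{Gauss valuation above $\ell$} we mean a valuation extending the valuation of $\Q(j)$ attached to the prime ideal $\ell\Z[j]$.

\begin{lem}\label{decomp}
There are integers $e,N\geq2$ with the following properties. Let $p$ be any prime, let $H$ be the group of elements of $\GL_2(\Z_p)$ congruent to $1$ modulo $N$, and let $Z$ be the group of $e$-th powers of homotheties.
\begin{enumerate}
\item[(a)] The decomposition group in $G_p$ of a Gauss valuation above $\ell$ contains $H\cap\SL_2(\Z_p)$ if $\ell\neq p$, and contains $Z$ if $\ell=p$.
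\item[(b)] We have $H\subseteq G_p$, and the stabiliser in $H$ of a cusp $\cc$ is the stabiliser in $H$ of $\xi_\cc$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $K(E[p^\infty])$ contains the field of modular functions of $p$-power level, whose Galois group over $\Q(j)$ is $\GL_2(\Z_p)/\{\pm1\}$. In level $p^r$, its Gauss valuations above $\ell$ correspond to the irreducible components of $Y(p^r)$ in characteristic $\ell$. If $\ell\neq p$, each component is stable under $\SL_2$, because $Y(p^r)$ has geometrically irreducible fibres over $\Z[1/p,\mu_{p^r}]$ (see \cite[10.9.2]{km}). If $\ell=p$, each component is stable under the homotheties, because the components are Igusa curves indexed by $\mathbb{P}^1(\Z/p^r\Z)$ (see \cite[12.6.2, 13.7.6]{km}).

Put $\delta=2[K:\Q(j)]$ and $e=\delta!$. The decomposition group in (a) then meets $\SL_2(\Z_p)$, respectively $\Z_p^\times$, in a subgroup of index at most $\delta$. Such a subgroup contains all $e$-th powers. The elementary matrices with off-diagonal entry in $e\Z_p$ generate a group containing the principal congruence subgroup of level $e^2$ of $\SL_2(\Z_p)$. So (a) holds as soon as $e^2$ divides $N$.

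The decomposition group of $\cc$ consists, in a basis adapted to $\xi_\cc$, of the matrices $\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$ with $\beta\in h\Z_p$ and with $\alpha$ in the image of the cyclotomic character of $k$. Choose $N$ divisible by $e^2$ and by all the integers $h$, and such that the image of $\Gal(\Qb/k)$ in $\widehat{\Z}^\times$ contains the units congruent to $1$ modulo $N$. Then this decomposition group meets $H$ in the stabiliser of $\xi_\cc$. Finally, $H$ is generated by that stabiliser and $H\cap\SL_2(\Z_p)$, so $H\subseteq G_p$.
\end{proof}

\begin{ntt}
We fix $e$ and $N$ as in Lemma \ref{decomp}, and keep the notation $H$ and $Z$. Let $n=p^r$. A \emph{line} is a cyclic subgroup of order $n$ of $E[n]$. A cusp $\cc$ of $K_n$ determines the line $\Lambda_\cc=\ker(\xi_\cc\bmod n)$. For $u\in K_n^\times$, the \emph{pole order} of $u$ at $\cc$ is
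\[
f_u(\cc)=\ord_\cc(u)/\ord_\cc(j).
\]
\end{ntt}

\subsection{An estimate from potential theory}
We now show that the poles of an integral unit of norm $1$ cannot be concentrated near one line.

\begin{prop}\label{potential}
For every $C_0>0$ there is a number $Q_0$, depending only on $C_0$, $N$ and $E/K$, with the following property. Let $n=p^r$, let $Q$ be a divisor of $n$, and let $\Lambda_0$ be a line. Let $\UU\subset K_n$ be a finite set of units of $Y_n$, and let $m$ be the largest of the numbers $f_u(\cc)$ for $u\in\UU$. Assume that $m>0$ and that
\begin{enumerate}
\item[(i)] the elements of $\UU$ have norm $1$ and are integral over $\Z[j]$;
\item[(ii)] $\UU$ is stable under the stabiliser of $\Lambda_0$ in $H$;
\item[(iii)] $f_u(\cc)\leq m\,w(\Lambda_\cc)$ for all $u\in\UU$ and all $\cc$, where $w\geq0$ is a function on the set of lines, with sum at most $C_0$, which vanishes at $\Lambda$ unless $\Lambda[Q]=\Lambda_0[Q]$.
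\end{enumerate}
Then $Q\leq Q_0$.
\end{prop}

\begin{proof}
The constants $C_1,C_2,C_3$ below depend only on $C_0$, $N$ and $E/K$.

\smallskip
\emph{Step 1: choice of a complex embedding.}
Choose $u_0\in\UU$ and a cusp $\cc$ with $f_{u_0}(\cc)=m$. Write $j=q^{-1}+744+\cdots$, and expand $u_0$ at $\cc$ as a Puiseux series $\theta q^{-m}+\cdots$, with $\theta\in\Qb^\times$. By (i), the minimal polynomial of $u_0$ over $\Q(j)$ is
\[
T^l+b_1T^{l-1}+\dots+b_l,\qquad b_i\in\Z[j].
\]
Each of its roots in the field of Puiseux series is an expansion of $u_0$ at some cusp, hence has $q$-valuation at least $-m$. So $\deg b_i\leq im$. Substituting the expansion of $u_0$ and taking the coefficient of $q^{-lm}$ gives a monic equation for $\theta$ over $\Z$. Thus $\theta$ is a non-zero algebraic integer, and we may fix an embedding $\Qb\subset\C$ for which $|\theta|\geq1$.

\smallskip
\emph{Step 2: a subharmonic function.}
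Let $\HH$ be the upper half-plane, with coordinate $\tau=x+iy$ and area form $dA=dx\,dy/y^2$. We have $X(\C)=\Gamma\backslash\HH$ with $\Gamma$ of finite index in $\Gamma(3)$, and $E$ is the family $\C/(\Z+\Z\tau)$. Put
\[
\widetilde{Y}=Y(\C)\times_{X(\C)}\HH.
\]
By (\ref{onto}), this Riemann surface is \emph{connected}. The projection $\varpi:\widetilde{Y}\to\HH$ is proper of degree $d$ and $\Gamma$-equivariant, and $Y_n(\C)$ is the quotient of $\widetilde{Y}$ by $\Gamma\cap\Gamma(n)$. Changing the uniformisation by an element of $\SL_2(\Z)$, we may assume that $\cc$ lies above $\infty$. Only finitely many pairs $(\Gamma,\widetilde{Y})$ arise in this way, since $k$ has finitely many embeddings and $\Gamma$ has finite index.

The line attached to a cusp above $s=a_1/a_2\in\mathbb{P}^1(\Q)$, written in lowest terms, is the line $\Lambda(s)$ generated by $(a_2\tau-a_1)/n$. Since $m>0$, condition (iii) gives $\Lambda(\infty)[Q]=\Lambda_0[Q]$. Let $\Gamma'$ be the stabiliser of $\Lambda_0$ in $\Gamma\cap\Gamma(N)$. Then
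\begin{equation}\label{gamma0}
\Gamma'\subseteq\Gamma_0(Q),\qquad\text{and}\qquad w(\Lambda(a_1/a_2))=0\ \text{ unless }Q\mid a_2.
\end{equation}
Define
\[
M(\tau)=\max\{\log|u(z)|:\ u\in\UU,\ \varpi(z)=\tau\}.
\]
This function is continuous and subharmonic. It is non-negative by (i), and $\Gamma'$-invariant by (ii). For $s=\gamma\infty$ with $\gamma\in\SL_2(\Z)$, we have, as $y\to\infty$,
\[
M(\gamma\tau)=2\pi m_sy+O(1),\qquad 0\leq m_s\leq m\,w(\Lambda(s)).
\]
Let $h_s$ be the width of $s$ for $\Gamma'$, and let $\overline{M}_s(y)$ be the mean of $M(\gamma(x+iy))$ over $0\leq x\leq h_s$. The function $\overline{M}_s(y)-2\pi m_sy$ is convex, by subharmonicity, and bounded at infinity. So it is non-increasing. For $s=\infty$ we have $m_s=m$, and the limit is at least $\log|\theta|\geq0$. Therefore
\begin{equation}\label{lower}
\overline{M}_\infty(y)\geq2\pi my\qquad\text{for all }y>0.
\end{equation}

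\smallskip
\emph{Step 3: the mass of the Laplacian.}
Let $\mu=\frac1{2\pi}\Delta M$ be the Riesz measure of $M$. If $t_s$ is a local parameter at the cusp $s$ of $\Gamma'\backslash\HH$, then $M+h_sm_s\log|t_s|$ is bounded and subharmonic near $s$. A Laplacian has total mass zero on the compactified curve, so
\[
\mu(\Gamma'\backslash\HH)=\sum_{s\in\Gamma'\backslash\mathbb{P}^1(\Q)}h_sm_s=\sum_{\gamma\in\pm\Gamma'\backslash\SL_2(\Z)}m_{\gamma\infty}.
\]
Let $\nu$ be the number of lines. The last sum has at most $\nu\,[\SL_2(\Z):\Gamma\cap\Gamma(N)]$ terms. Since $\SL_2(\Z)$ permutes the lines transitively, the mean of these terms is at most $mC_0/\nu$. Hence
\begin{equation}\label{mass}
\mu(\Gamma'\backslash\HH)\leq C_1m.
\end{equation}

\smallskip
\emph{Step 4: Harnack's inequality.}
Let $\HH_0$ be the complement in $\HH$ of the horoballs $\gamma\{y>2\}$, $\gamma\in\SL_2(\Z)$. Choose a compact set $\mathcal{K}$ with $\Gamma\mathcal{K}=\HH_0$. As $\widetilde{Y}$ is connected, the compact set $\varpi^{-1}(\mathcal{K})$ lies in a connected, relatively compact open set $\Omega$. By Harnack's inequality there is a constant $C_2$ such that $\phi(z')\leq C_2\phi(z)$ for all $z,z'\in\varpi^{-1}(\mathcal{K})$ and all harmonic $\phi\geq0$ on $\Omega$. Choose $\rho$ such that $\varpi(\Omega)$ lies in the hyperbolic disc $B(\tau,\rho)$ for every $\tau\in\mathcal{K}$.

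Let $\tau\in\HH_0$, and let $M^*\geq M$ be the harmonic function on $B(\tau,\rho)$ with the same boundary values as $M$. Choose $u\in\UU$ and $z$ above $\tau$ with $M(\tau)=\log|u(z)|$. Since $\Nm(u)=1$, there is a point $z'$ above $\tau$ with $|u(z')|\leq1$. Apply Harnack's inequality, on a $\Gamma$-translate of $\Omega$, to $\phi=M^*\circ\varpi-\log|u|$. We get
\[
M(\tau)\leq M^*(\tau)\leq\phi(z')\leq C_2\phi(z)=C_2\bigl(M^*(\tau)-M(\tau)\bigr).
\]
By the Poisson--Jensen formula,
\[
M^*(\tau)-M(\tau)=\int_{\HH}\mathcal{G}(\tau,\tau')\,d\mu(\tau'),
\]
where $\mathcal{G}(\tau,\cdot)$ is the Green function of $B(\tau,\rho)$ with pole at $\tau$, extended by zero. This kernel is non-negative, depends only on the distance from $\tau$ to $\tau'$, and is integrable for $dA$. Integrating over $\tau$, unfolding, and using (\ref{mass}), we obtain
\begin{equation}\label{upper}
\int_{\Gamma'\backslash\HH_0}M\,dA\leq C_2\,\mu(\Gamma'\backslash\HH)\int_{\HH}\mathcal{G}(i,\tau')\,dA(\tau')\leq C_3m.
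\end{equation}

\smallskip
\emph{Step 5: conclusion.}
If $m_s=0$, then $\overline{M}_s$ is non-increasing, so
\[
\int_2^\infty\overline{M}_s(y)\,\frac{dy}{y^2}\leq\frac{\overline{M}_s(2)}2\leq\int_1^2\overline{M}_s(y)\,\frac{dy}{y^2}.
\]
The strips $\gamma\{1<y<2\}$ give disjoint annuli in $\Gamma'\backslash\HH_0$, one for each cusp. Let $\HH_1$ be the union of $\HH_0$ and of the horoballs at which $m_s=0$. By (\ref{upper}), the integral of $M$ over $\Gamma'\backslash\HH_1$ is then at most $2C_3m$.

Consider the rectangle $\mathcal{R}=\{0\leq x<h_\infty,\ 1/Q<y<1\}$. A matrix whose lower left entry is a non-zero multiple of $Q$ sends $\{y>1/Q\}$ into $\{y<1/Q\}$. So (\ref{gamma0}) shows both that $\mathcal{R}$ injects into $\Gamma'\backslash\HH$ and that $\mathcal{R}\subseteq\HH_1$. By (\ref{lower}),
\[
2\pi m\log Q\leq h_\infty\int_{1/Q}^1\overline{M}_\infty(y)\,\frac{dy}{y^2}=\int_{\mathcal{R}}M\,dA\leq2C_3m.
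\]
Dividing by $m$ gives the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{units}}
Fix $p$, and let $p^a$ be the exact power of $p$ dividing $N$. Let $H_i$ be the principal congruence subgroup of level $p^i$ of $\GL_2(\Z_p)$, so that $H=H_a$. Put
\[
\WW_r=\{u\in K_{p^r}\cap\mathcal{O}(Y_{p^r})^\times:\ \Nm(u)=1\}\otimes\Q.
\]
Constants of norm $1$ are roots of unity, and $u^d/\Nm(u)$ has norm $1$ for every $u$. So $\WW_r$ is isomorphic to $U_{p^r}\otimes\Q$ as a $G_p$-module, and $u\mapsto f_u$ is injective on $\WW_r$. For $r>a$, the space of $H_{r-1}$-invariants in $\WW_r$ is $\WW_{r-1}$.

For a closed subgroup $J\subseteq G_p$, let $\varepsilon_J$ denote averaging over $J$. For $r>a$, put
\[
\WW_r'=(1-\varepsilon_Z)(1-\varepsilon_{H_{r-1}})\WW_r.
\]
This is a $G_p$-submodule. \emph{We claim that $\WW'_r=0$ once $p^r$ exceeds a bound $n_0$ independent of $p$.} The theorem follows from this claim. Indeed, put $N_1=N\cdot n_0!$. By descending induction on the level, $(1-\varepsilon_Z)\WW_r$ is fixed by every $g$ congruent to $1$ modulo $N_1$, and this space contains $(\lambda-1)\WW_r$ for $\lambda\in Z$.

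Suppose then that $\WW_r'\neq0$, and put $n=p^r$. Choose $u\in\WW_r'$ and a cusp $\cc_0$ with $f_u(\cc_0)\neq0$. Let $D$ be the stabiliser of $\xi_{\cc_0}$ in $H$. It fixes $\cc_0$, so we may replace $u$ by $\varepsilon_Du$, which is still non-zero. After multiplying by a positive integer, we may represent $u$ by an actual unit of norm $1$. Put
\[
f=f_u,\qquad m=\max|f|>0,\qquad\Lambda_0=\Lambda_{\cc_0}.
\]
Let $\UU$ be the set of conjugates of $u$ and $u^{-1}$ under the stabiliser of $\Lambda_0$ in $H$. Condition (ii) of Proposition \ref{potential} is clear. We check the other two.

\smallskip
\emph{Integrality.}
Let $J=H_{r-1}\cap\SL_2(\Z_p)$. For every cusp $\cc$, the determinant maps the stabiliser of $\xi_\cc$ in $H_{r-1}$ onto $\det H_{r-1}$. So $J$ and $H_{r-1}$ have the same orbits on cusps, by Lemma \ref{decomp}(b). It follows that $\varepsilon_Ju=0$ in $\WW_r$. We also have $\varepsilon_Zu=0$. By Lemma \ref{decomp}(a), each Gauss valuation is fixed by $J$ or by $Z$, and therefore vanishes at $u$. The characteristic polynomials of $u^{\pm1}$ over $\Q(j)$ have coefficients in $\Q[j]$, because $u$ is a unit of $Y_n$. We now see that these coefficients lie in $\Z[j]$. This gives (i).

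\smallskip
\emph{Location of the poles.}
Write linear forms on $E[n]$ as pairs $(\alpha,\beta)\in(\Z/n\Z)^2$, in a basis for which $\xi_{\cc_0}=(0,1)$. By Lemma \ref{decomp}(b), each $H$-orbit of cusps of $K_n$ is identified, through $\cc\mapsto\xi_\cc$, with an $H$-orbit of primitive pairs. We have $\Lambda_\cc[p^i]=\Lambda_0[p^i]$ if and only if $p^i\mid\alpha$. The group $D$ acts by the transformations
\[
(\alpha,\beta)\longmapsto(s\alpha,\ \beta+t\alpha),\qquad s\in\Z_p^\times\cap(1+p^a\Z_p),\quad t\in p^a\Z_p.
\]
The function $f$ is $D$-invariant, and its sum over any orbit of $Z$ or of $H_{r-1}$ is zero. If $r\geq2$, the $H_{r-1}$-orbit of a primitive pair is its class modulo $p^{r-1}$. There are three cases.

\begin{enumerate}
\item $a\geq1$. If $p^{r-a}\nmid\alpha$, the $D$-orbit of $(\alpha,\beta)$ contains its whole class modulo $p^{r-1}$, so $f(\alpha,\beta)=0$. We take $Q=p^{r-a}$, and we let $w$ be the indicator function of the $p^a$ lines $\Lambda$ with $\Lambda[Q]=\Lambda_0[Q]$.

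\item $a=0$ and $r=1$. The pairs with $\alpha\neq0$ form one $D$-orbit, which is stable under $Z$. So $f$ vanishes on them. We take $Q=p$, and we let $w$ be the indicator function of $\Lambda_0$.

\item $a=0$ and $r\geq2$. As in the first case, $f$ vanishes unless $p^{r-1}\mid\alpha$. A class modulo $p^{r-1}$ on which $p^{r-1}\mid\alpha$ consists of $p$ pairs with $\alpha=0$ and of one $D$-orbit of $p(p-1)$ pairs. On that orbit we therefore have $|f|\leq m/(p-1)$. We take $Q=p^{r-1}$. We put $w(\Lambda_0)=1$, we put $w=1/(p-1)$ on the other $p-1$ lines with $\Lambda[Q]=\Lambda_0[Q]$, and we put $w=0$ elsewhere.
\end{enumerate}

In each case $|f(\cc)|\leq m\,w(\Lambda_\cc)$ for all $\cc$, and $w$ is invariant under the stabiliser of $\Lambda_0$. So (iii) holds for all of $\UU$, with $C_0=N$. In each case we also have $Q\geq\sqrt{n}/N$. Proposition \ref{potential} gives $n\leq(NQ_0)^2$, which proves the claim. \qed

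\section{The kernel for elliptic curves}

\subsection{Proof of Theorem \ref{main}}
We first treat the case of a curve, in the setting of Section 3. We identify $E$ with its dual.

\begin{prop}\label{curve}
There is an integer $c\geq1$ such that, for all $n\geq1$ and $P\in E(F)$, the triviality of $\LL_P$ on $E[n]\times_VV_{\Qb}$ implies $cP\in nE(F)$.
\end{prop}

\begin{proof}
The group $E(F)$ is finitely generated by the Lang--N\'eron theorem, so we may assume that $E(F)=E(K)$. It suffices to treat prime powers $n=p^r$, with $c$ independent of $p$ and $r$.

Let $F'=\Qb(X)$. Over $\C$, the family $E\to X$ is the elliptic modular surface of a subgroup of finite index of $\SL_2(\Z)$ which does not contain $-1$. Such a surface has only finitely many sections, whether or not the subgroup is a congruence subgroup (Shioda \cite[Theorem 5.1]{sh}). Let $t$ be the order of $E(F')$, and put $P_1=c_1tP$. Then $\Tr_{F/F'}(P_1)=0$.

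Let $x\in E[n]$. By Lemma \ref{kummer} and Proposition \ref{homothety}(a), the class $\kappa_n(P_1,x)$ is represented by a unit $u$ of $Y_n$. The point $x$ is defined over $X_n$, and $Y_n=Y\times_XX_n$. By the projection formula for corestriction, $\Nm(u)$ represents $\kappa_n(\Tr_{F/F'}P_1,x)=0$. So $u^d/\Nm(u)$ is an element of $U_n$ which represents $\kappa_n(dP_1,x)$.

Now apply Theorem \ref{units}, with $\lambda=2^e$ if $p$ is odd and $\lambda=3^e$ if $p=2$. Since $\kappa_n$ is equivariant and constants are $n$-th powers, we obtain
\[
\kappa_n\bigl(dP_1,\ (\lambda-1)(g-1)x\bigr)=0
\]
for all $x\in E[n]$ and all $g$ congruent to $1$ modulo $N_1$. Taking elementary matrices for $g$, we see that the points $(g-1)x$ generate $N_1E[n]$. Thus $\kappa_n(c_2P,x)=0$ for all $x$, where
\[
c_2=c_1\,t\,d\,N_1\,(2^e-1)(3^e-1).
\]
By Proposition \ref{homothety}(b), $c_1c_2P\in nE(F)$.
\end{proof}

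\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be a non-empty, smooth, connected, affine open subset of $S_{\Qb}$ over which $A$ is an elliptic curve $E$. The function $j$ is not constant on $T$, and $A'(S)$ embeds in the finitely generated group $E(T)$. By N\'eron's specialisation theorem \cite[Ch.~9, \S6]{l}, there is a point $s\in T(\Qb)$ at which $E(T)\to E_s(\Qb)$ is injective. Choose an irreducible curve in $T$ through $s$ and through a point with a different value of $j$. Normalise it, pass to a connected cover on which $E[3]$ is constant, and descend to a number field. We obtain a curve $V$ as in Section 3, with a morphism $V_{\Qb}\to S$ for which $A'(S)\to E(F)$ is injective.

Let $t'$ be the order of the torsion subgroup of $E(F)/A'(S)$. If $\psi_n(P)=0$, Proposition \ref{curve} gives $cP=nR$ with $R\in E(F)$. Then $t'R\in A'(S)$, so $t'cP\in nA'(S)$. After renaming $t'c$ as $c$, this is the first assertion.

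If $n$ is prime to $c$, multiplication by $c$ is injective on $A'(S)/nA'(S)$, which gives the second assertion. Finally, let $P$ have infinite order, and choose a homomorphism $\varphi:A'(S)\to\Z$ with $\varphi(P)>0$. If $\psi_n(P)$ has order $m$, then $cmP\in nA'(S)$. So $n$ divides $cm\varphi(P)$, and we may take $c_P=c\,\varphi(P)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear, and $(4)\Rightarrow(1)$ follows from Theorem \ref{main}. For $(1)\Rightarrow(2)$, recall that $\psi_n$ kills the points of order prime to $n$. So we may assume that $P$ is killed by a power $n'$ of $n$. By \cite[th\'eor\`eme 4.1]{g}, the Poincar\'e torsor is trivial on $A[n']\times_SA'[n']$ when $n'$ is prime to $6$. Hence $\psi_n(P)=0$.
\end{proof}

\subsection{Arbitrary $j$-invariant}
Combining Theorem \ref{main} with Section 2, we can drop the hypothesis on $j$.

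\begin{cor}\label{descent}
Suppose that $A_\eta$ is an elliptic curve. Let $P\in A'(S)$ be a section of infinite order such that $\psi_n(P)=0$ for infinitely many $n$. Then, over an algebraic closure of the function field of $S$, the pair $(A'_\eta,P)$ comes from $\Qb$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $j$ is algebraic. Over a connected finite \'etale cover $T$ of a smooth affine open subset of $S_{\Qb}$, the curve becomes $E_0\times T$ with $E_0$ defined over $\Qb$, and $P$ becomes a morphism $T\to E_0$. If this morphism were not constant, it would be non-constant on some curve in $T$. This contradicts Corollary \ref{complete}, by which a non-zero multiple of $P$ is constant on that curve.
\end{proof}

\subsection{An example}
Let $S=\Spec R$, where $R$ is obtained from $\Z[t]$ by inverting $2(1-t^2)(1-2t^2)$. Let $E\to S$ be the elliptic curve
\[
y^2=x(x-1)(x-2+2t^2),
\]
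and let $P=(2,2t)$. At $t=0$ the section $P$ specialises to a point of order $2$, although $2P\neq0$. Specialisation is injective on torsion in characteristic zero, so $P$ has infinite order.

By Theorem \ref{main}, the torsor $[n]^{-1}(P)$ has non-trivial Galois structure for every sufficiently large $n$, and the order of its class is at least a fixed positive multiple of $n$. The same is true, with other constants, after tensoring $R$ with $\Qb$ and inverting any non-zero element. By contrast, the torsors obtained by dividing a torsion section by an integer prime to $6$ have trivial Galois structure over every extension of $R$ on which that section is defined.

\end{document}
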